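\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gtau}{\mathcal{G}^{\tau}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title{An integral Halperin--Lemaire theorem in the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the top cell of an $(m-1)$-connected Poincar\'e Duality complex of dimension at most $3m-1$ is inert, both integrally and at each prime $p$. The criterion is that the Lefschetz form of the $p$-fold smash power of the punctured complex has rank at least the $p$-th Catalan number. It holds in every dimension if the punctured complex is a co-$H$-space, apart from one borderline case in which we prove it only stably. For manifolds of this kind we also determine, with no exceptions, when the stabilization by a projective space is inert.
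\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the homotopy theory of connected sums comes from comparing a manifold with the complement of a disc. Let $N$ be a simply-connected closed $n$-manifold, or more generally a simply-connected $n$-dimensional Poincar\'e Duality complex. Its top cell is attached by a homotopy cofibration
\[
S^{n-1}\xrightarrow{\ i\ }N_0\xrightarrow{\ h\ }N .
\]
Call $N$ \emph{inert} if $\Omega h$ has a right homotopy inverse, and \emph{inert at $p$} if it has one after localization at the prime $p$. When $N$ is inert, results of Beben and Theriault \cite[Proposition 3.5]{BT2} and Theriault \cite[Theorem 1.4]{T1} give
\[
\Omega N_0\simeq\Omega N\times\Omega(\Sigma^{n-1}\Omega N\vee S^{n-1}),
\qquad
\Omega(M\# N)\simeq\Omega N\times\Omega(\Omega N\ltimes M_0)
\]
for every simply-connected $M$ of the same dimension. Inertness is also the hypothesis under which Huang and Theriault \cite[Section 5]{HT} identify the homotopy fibre of $i$, a basic ingredient in their loop decompositions of manifolds stabilized by projective spaces.

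Rationally, Halperin and Lemaire \cite{HL} proved that $N$ is inert unless $H^*(N;\mathbb{Q})$ is generated by one element. The search for an integral counterpart has produced a series of sufficient conditions. Inertness is known for many highly connected manifolds \cite{BT1,BT2}, and when a sphere of least dimension retracts off $N$ \cite{T2}. Stanton and Theriault \cite{ST} use such a retraction to decompose $\Omega N$ when $N_0$ is a co-$H$-space. Huang \cite{H} transfers inertness along certain maps and fibrations, and Basu, Chenery, Huang, Stanton and Theriault \cite{BCHST} prove it away from finitely many primes under homological hypotheses.

In this paper we give a condition that is both necessary and sufficient, at every prime, throughout the metastable range. Let $X$ be a finite complex. A stable self-map $\varphi$ of $X$ has a reduced mod-$p$ Lefschetz number
\[
\Lambda(\varphi)=\sum_d(-1)^d\operatorname{trace}\big(\varphi_*\mid\widetilde H_d(X;\Fp)\big)\in\Fp .
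\]
Let $\lambda_p(X)$ be the rank of the bilinear form $(\varphi,\psi)\mapsto\Lambda(\varphi\circ\psi)$ on $\{X,X\}\otimes\Fp$.

\begin{theorem}\label{main}
Let $N$ be an $(m-1)$-connected Poincar\'e Duality complex of dimension $n\leq 3m-1$, where $m\geq2$. Then $N$ is inert at $p$ if and only if
\begin{equation}\label{catalan}
\lambda_p(N_0^{\wedge p})\ \geq\ \frac{1}{p+1}\binom{2p}{p}.
\end{equation}
Further, $N$ is inert if and only if \eqref{catalan} holds for every prime $p$.
\end{theorem}

Nothing is assumed about torsion, cohomology operations or retractions. In particular, in this range inertness depends only on the stable homotopy type of $N_0$, and not on how the top cell is attached. For all but finitely many $p$, the complex $N_0$ is stably a $p$-local wedge of spheres. Then \eqref{catalan} says that there are at least two spheres, which is the condition of Halperin and Lemaire.

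In the range of Theorem~\ref{main} the space $N_0$ is a co-$H$-space for dimensional reasons, and almost all of the argument uses only this property. Call $N$ \emph{stably inert at $p$} if $\Sigma^\infty\Omega h$ has a $p$-local right homotopy inverse. Write $\chi(N)$ for the Euler characteristic.

\begin{theorem}\label{coH}
Let $N$ be a simply-connected $n$-dimensional Poincar\'e Duality complex such that $N_0$ is a co-$H$-space. Then $N$ is stably inert at $p$ if and only if \eqref{catalan} holds. Moreover:
\begin{itemize}
\item[(a)] if $\lambda_p(N_0)=0$, then $N$ is not inert at $p$;
\item[(b)] if $\lambda_p(N_0)\geq2$, then $N$ is inert at $p$;
\item[(c)] if $\lambda_p(N_0)=1$, then $n$ is even, and $N$ is inert at $p$ provided that $\chi(N)\not\equiv0,3\bmod p$.
\end{itemize}
Finally, $N$ is inert if and only if it is inert at every prime.
\end{theorem}

This is a complete answer in odd dimensions: $N$ is inert at $p$ exactly when some stable self-map of $N_0$ has $\Lambda\neq0$. In even dimensions the identity map has $\Lambda=\chi(N)-2$, so $N$ is inert at every prime that does not divide
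\[
\chi(N)\,(\chi(N)-2)\,(\chi(N)-3).
\]
One case is not fully settled. If $n\geq 3m$, $\lambda_p(N_0)=1$ and $\chi(N)\equiv0$ or $3\bmod p$, then \eqref{catalan} is necessary for inertness and sufficient for stable inertness, but we do not know that it is sufficient for inertness.

That case disappears after stabilization by a projective space, even though the punctured stabilization is usually not a co-$H$-space.

\begin{theorem}\label{stab}
Let $N$ be a simply-connected closed smooth $n$-manifold such that $N_0$ is a co-$H$-space. Let $T$ be $\mathbb{C}P^{n/2}$ with $n\geq4$ even, or $\mathbb{H}P^{n/4}$ with $n\geq8$ divisible by $4$. Then $N\# T$ is inert at $p$ if and only if $\lambda_p(N_0)\neq0$.
\end{theorem}

\begin{example}\label{ex}
For $k\geq3$, the Stiefel manifold $SU(k)/SU(k-2)$ is inert if and only if $k$ is even, and $Sp(k)/Sp(k-2)$ is inert if and only if $24$ divides $k$. For every prime $p$ there is a sphere bundle over a sphere which has the cohomology ring of a product of two spheres but is not inert at $p$.

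Connected sums can behave in either way. No connected sum of copies of $SU(3)$ is inert at $2$, even after stabilization by $\mathbb{C}P^4$. On the other hand, $N=Sp(8)/Sp(6)$ is not inert, while $N\# N$ is. These statements are proved in Section~\ref{sec:ex}.
\end{example}

Huang \cite[Theorem 1.1]{H} showed that inertness pulls back along a degree one map if the induced map of punctured complexes is the cofibre of an inert map. In the metastable range no such hypothesis is needed.

\begin{corollary}\label{degone}
Let $M\to N$ be a degree one map between complexes satisfying the hypotheses of Theorem~\ref{main}. If $N$ is inert, or inert at $p$, then so is $M$.
\end{corollary}

It is useful to compare our method with that of \cite{ST,T2}. There, a sphere retract is used to split the top cell off a homotopy fibre in one step. We do not assume that any sphere splits off, and we split the relation imposed by the top cell one word length at a time. The resulting recursion is the one satisfied by the Jones--Wenzl idempotents \cite{W}, which also governs the Dynkin dichotomy for preprojective algebras \cite{MOV}. The key point is Lemma~\ref{step}: a single endomorphism of nonzero trace in one word length forces a splitting in the next. To see when the process can stop, we discard the summands on which all traces vanish, an idea going back to Benson and Carlson \cite{BC}, and apply Ostrik's theorem on symmetric fusion categories \cite{O}.

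The paper is organized as follows. Section~\ref{sec:hom} describes the loop homology of $N$ as a one-relator algebra, and Section~\ref{sec:alg} determines when that algebra splits off the tensor algebra. Section~\ref{sec:top} realizes the splitting by maps of spaces. Theorems~\ref{main} and~\ref{coH} and Corollary~\ref{degone} are proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} treats Theorem~\ref{stab} and Example~\ref{ex}.

\section{The loop homology of a complex with a co-$H$ skeleton}\label{sec:hom}

Until the end of Section~\ref{sec:proof}, $N$ is an $(m-1)$-connected $n$-dimensional Poincar\'e Duality complex, $m\geq2$, and $N_0$ is a co-$H$-space. If $N$ is a homotopy sphere then $N_0$ is contractible and Theorems~\ref{main} and~\ref{coH} are clear, so we exclude this case. Then $n\geq2m$, and by duality $N_0$ may be taken to be a finite complex of dimension at most $n-m$. Homology has coefficients in $\Fp$ unless otherwise stated. We use the Koszul sign rule, and $\tr$ is the alternating trace.

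As $N_0$ is a co-$H$-space, the evaluation map $\Sigma\Omega N_0\to N_0$ has a right homotopy inverse. By cellular approximation this factors as
\[
N_0\xrightarrow{\ s\ }\Sigma Z\xrightarrow{\ \Sigma g\ }\Sigma\Omega N_0,
\]
where $Z$ is a finite $(m-2)$-connected complex of dimension at most $n-m-1$. Put
\[
A=\Sigma^{-1}\Sigma^\infty N_0,\qquad V=H_*(A),\qquad L=\widetilde H_*(S^{n-2}).
\]
Then $A$ is a retract of $\Sigma^\infty Z$. Using $s$ and $g$ we regard $V$ as a subspace of $\widetilde H_*(Z)$ and of $\widetilde H_*(\Omega N_0)$. Over any field, $H_*(\Omega N_0)$ is the tensor algebra $T(V)$ on this subspace \cite{B}.

For a simply-connected space $X$, let $R_X$ be the ring spectrum $\Sigma^\infty(\Omega X_+)$, and let $I_X\simeq\Sigma^\infty\Omega X$ be the fibre of its augmentation to the sphere spectrum $\mathbb{S}$. Write $R=R_N$. By the homology calculation, multiplication gives equivalences
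\begin{equation}\label{free}
\bigvee_{k\geq0}A^{\wedge k}\simeq R_{N_0},\qquad A\wedge R_{N_0}\simeq I_{N_0},
\end{equation}
the second being one of right $R_{N_0}$-modules. The adjoint $\tilde\imath\colon S^{n-2}\to\Omega N_0$ of $i$ therefore has stable components $S^{n-2}\to A^{\wedge k}$. Let $r_k\colon L\to V^{\otimes k}$ be the induced maps, which we also regard as elements of $V^{\otimes k}$. The Hurewicz image of $\tilde\imath$ is the finite sum $r=\sum_k r_k$. Write $\omega=r_2$.

\begin{lemma}\label{omega}
We have $r_1=0$. The tensor $\omega$ is nondegenerate and graded antisymmetric, and the map $S^{n-2}\to A\wedge A$ inducing it is a Spanier--Whitehead duality.
\end{lemma}

\begin{proof}
The element $r_1$ is the Hurewicz image of $i$, which vanishes as $N$ is orientable. The Adams--Hilton model of $N$ is obtained from $T(V)$, with zero differential, by adjoining a generator with boundary $r$. The quadratic part of its differential is the desuspension of the reduced diagonal of $H_*(N)$; compare \cite{A}. Thus $\omega$ is the desuspension of the reduced diagonal of the fundamental class. It is nondegenerate by Poincar\'e duality. It is antisymmetric because the diagonal is cocommutative and desuspending both factors changes the sign of the interchange. All of this holds over every field, which gives the last assertion.
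\end{proof}

In particular, the pairing $\omega^\vee\colon V\otimes V\to L$ inverse to $\omega$ is induced by a stable map.

\begin{lemma}\label{cofib}
There is a cofibration of spectra
\[
S^{n-2}\wedge R\xrightarrow{\ \theta\ }A\wedge R\longrightarrow I_N
\]
whose second map is multiplication. The map $\Sigma^\infty\Omega h\colon I_{N_0}\to I_N$ factors through $A\wedge R$. If $r=\sum_a v_aw_a$ with $v_a\in V$ and $w_a\in T(V)$, then $\theta_*$ sends $x\in H_*(\Omega N)$ to $\sum_a v_a\otimes(\Omega h)_*(w_a)\,x$.
\end{lemma}

\begin{proof}
For a simply-connected pointed space $X$ over $N$, put $E(X)=I_X\wedge_{R_X}R$. If $F_X$ is the homotopy fibre of $X\to N$, then $\mathbb{S}\wedge_{R_X}R\simeq\Sigma^\infty(F_{X+})$. So $E(X)$ is the fibre of $R\to\Sigma^\infty(F_{X+})$. By the Cube Lemma \cite{M}, $E$ preserves homotopy pushouts, and it vanishes on a disc. Hence $E(S^{n-1})\to E(N_0)\to E(N)$ is a cofibration.

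Now $E(N)=I_N$. By \eqref{free} and its analogue for $S^{n-1}$, we have $E(N_0)\simeq A\wedge R$ and $E(S^{n-1})\simeq S^{n-2}\wedge R$. The first map is the $R$-module extension of
\[
S^{n-2}\xrightarrow{\ \tilde\imath\ }I_{N_0}\simeq A\wedge R_{N_0}\longrightarrow A\wedge R ,
\]
and the assertions follow.
\end{proof}

Let $J\subset T(V)$ be the ideal generated by $\omega$, and let $Q=T(V)/J$. Write $J_k$ and $Q_k$ for the parts of word length $k$. For $k\geq1$ there is an exact sequence
\begin{equation}\label{koszul}
L\otimes Q_{k-1}\xrightarrow{\ \theta_k\ }V\otimes Q_k\longrightarrow Q_{k+1}\longrightarrow0,
\end{equation}
where $\theta_k$ is $\omega\otimes1$ followed by multiplication of the last two factors. The next lemma is of a familiar type; compare \cite{An,BW}.

\begin{lemma}\label{onerel}
Suppose that every $\theta_k$ is injective. Then $(\Omega h)_*$ is surjective and its kernel is the ideal $(r)$. With respect to the filtration of $T(V)$ by powers of the augmentation ideal, the associated graded of $(r)$ is $J$.
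\end{lemma}

\begin{proof}
Let $P=T(V)/(r)$, with augmentation ideal $\overline P$. The formula in Lemma~\ref{cofib} defines an exact sequence
\begin{equation}\label{Pseq}
L\otimes P\longrightarrow V\otimes P\longrightarrow\overline P\longrightarrow0 .
\end{equation}
Take Poincar\'e series with respect to homological degree, and let $\kappa(t)$ be the series of the kernel of the first map. Then $(1-V(t)+t^{n-2})P(t)=1+\kappa(t)$. By hypothesis $(1-V(t)+t^{n-2})Q(t)=1$, so $P(t)=Q(t)(1+\kappa(t))$. But the associated graded of $(r)$ contains $J$, so $P(t)\leq Q(t)$ coefficientwise. Therefore $\kappa(t)=0$ and the associated graded equals $J$.

The map $P\to H_*(\Omega N)$ sends the short exact sequence \eqref{Pseq} to the long exact homology sequence of Lemma~\ref{cofib}. Suppose that it is an isomorphism in degrees less than $d$. Since $L$ and $V$ lie in positive degrees, $\theta_*$ agrees with the first map of \eqref{Pseq} through degree $d$, and so is injective there. Hence $H_d(\Omega N)$ is the cokernel of $\theta_*$ in degree $d$, which is the degree $d$ part of $P$. The lemma follows by induction.
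\end{proof}

\section{A splitting of a one-relator algebra}\label{sec:alg}

Let $\cC$ be the category whose objects are the graded vector spaces
\[
L^{\otimes j}\otimes V^{\otimes k}=H_*(\Sigma^{j(n-2)}A^{\wedge k}),\qquad j\in\mathbb{Z},\ k\geq0,
\]
and whose morphisms are the linear maps induced by stable maps. Call morphisms of $\cC$ of the forms
\[
V\to V,\qquad V\otimes V\to L,\qquad L\to V\otimes V
\]
\emph{strands}, \emph{caps} and \emph{cups} respectively. Let $\cB\subset\cC$ be spanned by the maps that are tensor products of strands, caps, cups and identities of powers of $L$, up to permuting the factors of the source and target. This is a subcategory. Indeed, when two such maps are composed, the pieces join into paths and closed loops. Each path is again a strand, cap or cup, and each loop is a scalar.

Let $\cD$ be either $\cB$ or $\cC$, completed under finite direct sums and images of idempotents. It is symmetric monoidal. It contains $\omega$ and $\omega^\vee$, so every object has a dual, and partial traces of morphisms are morphisms. An object is \emph{negligible} if all of its endomorphisms have trace zero.

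Say that $Q_k$ is \emph{split} in $\cD$ if there are morphisms
\[
\rho_{k,j}\colon V^{\otimes k}\longrightarrow V^{\otimes j}\otimes L\otimes V^{\otimes(k-2-j)},\qquad0\leq j\leq k-2,
\]
of $\cD$ such that
\begin{equation}\label{ek}
e_k=1-\sum_j(1^{\otimes j}\otimes\omega\otimes1^{\otimes(k-2-j)})\circ\rho_{k,j}
\end{equation}
vanishes on $J_k$. Then $e_k$ is an idempotent with kernel $J_k$. Its image makes $Q_k$ an object of $\cD$, well defined up to isomorphism. Note that $Q_0=\Fp$ and $Q_1=V$ are split.

The proof of the next lemma is modelled on the classical argument that a Hopf algebra containing a nonzero integral is finite dimensional.

\begin{lemma}\label{step}
Let $k\geq1$. Suppose that $Q_{k-1}$ and $Q_k$ are split in $\cD$ and that $Q_k$ is not negligible. Then $\theta_k$ has a left inverse in $\cD$. Consequently $Q_{k+1}$ is split, and in $\cD$ there is an isomorphism
\begin{equation}\label{cheb}
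V\otimes Q_k\cong(L\otimes Q_{k-1})\oplus Q_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Give $T(V)$ the coproduct $\Delta$ for which $V$ is primitive. By antisymmetry $\omega$ is primitive, so $\Delta$ descends to $Q$. Let $y=v_1\cdots v_k$ be a word in homogeneous elements of $V$. Substituting $v\otimes1=\Delta(v)-1\otimes v$ for $v_k,v_{k-1},\ldots,v_1$ in turn gives
\[
y\otimes1=\pm\,1\otimes v_k\cdots v_1+\sum_{a=1}^k\pm\,(v_1\cdots v_{a-1}\otimes v_k\cdots v_{a+1})\,\Delta(v_a).
\]
Each sign is a Koszul sign times a sign depending only on $k$ and $a$. Multiply on the right by $\Delta(u)$, where $u\in Q_{k-1}$, and take the component in $Q_k\otimes Q_{k-1}$. The left side gives $y\otimes u$. The first term on the right gives zero, because its left factors have length less than $k$. Thus
\begin{equation}\label{hopf}
y\otimes u=\sum_{a=1}^k\pm\big[(v_1\cdots v_{a-1}\otimes v_k\cdots v_{a+1})\,\Delta(v_au)\big]_{k,k-1}.
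\end{equation}

On the right side of \eqref{hopf}, $u$ appears only through the multiplication $\mu\colon V\otimes Q_{k-1}\to Q_k$. More precisely, the identity of $Q_k\otimes Q_{k-1}$ is the sum of the composites
\[
Q_k\otimes Q_{k-1}\xrightarrow{\alpha_a\otimes1}V^{\otimes(k-1)}\otimes V\otimes Q_{k-1}\xrightarrow{1\otimes\mu}V^{\otimes(k-1)}\otimes Q_k\xrightarrow{\ \beta_a\ }Q_k\otimes Q_{k-1}.
\]
Here $\alpha_a$ includes $Q_k$ as the image of $e_k$ and moves the $a$-th letter to the end. The map $\beta_a$ is read off from \eqref{hopf}, and is induced by an integer combination of permutations of $V^{\otimes(2k-1)}$. Both lie in $\cD$.

Since $\omega^\vee$ is inverse to $\omega$, the map $1_L\otimes\mu$ equals $(\omega^\vee\otimes1)\circ(1_V\otimes\theta_k)$, up to sign and the position of $L$. It follows that the identity of $Q_k\otimes L\otimes Q_{k-1}$ factors as $\gamma\circ(1_{Q_k}\otimes\theta_k)$ for some morphism
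\[
\gamma\colon Q_k\otimes V\otimes Q_k\longrightarrow Q_k\otimes L\otimes Q_{k-1}
\]
of $\cD$. Choose an endomorphism $\varphi$ of $Q_k$ with $\tr\varphi=1$. Let $\rho$ be the partial trace of $(\varphi\otimes1)\circ\gamma$ over the first factor $Q_k$. Then $\rho\circ\theta_k$ is the partial trace of $\varphi\otimes1$, which is the identity.

Finally, identify $Q_{k-1}$ and $Q_k$ with the images of $e_{k-1}$ and $e_k$, and put $e_{k+1}=(1-\theta_k\rho)(1\otimes e_k)$. This vanishes on $J_{k+1}=V\otimes J_k+\omega\otimes V^{\otimes(k-1)}$. It has the form \eqref{ek} because $e_k$ does and $\theta_k=(1\otimes e_k)(\omega\otimes1)$. The isomorphism \eqref{cheb} now follows from \eqref{koszul}.
\end{proof}

By Lemma~\ref{step} there are two possibilities. Either every $Q_k$ is split and not negligible, or there is an $\ell\geq1$ such that $Q_0,\ldots,Q_\ell$ are split and $Q_\ell$ is the first of these to be negligible. In the second case say that $\cD$ \emph{terminates}.

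To decide between the two we use the following published results. A morphism $f\colon X\to Y$ is \emph{negligible} if $\tr(f'f)=0$ for all $f'\colon Y\to X$.
\begin{itemize}
\item[(I)] (\cite{AK}, \cite[Theorem 2.6]{EO}) Consider an additive, idempotent complete, rigid symmetric monoidal category over $\overline{\mathbb{F}}_p$. Suppose that morphism spaces are finite dimensional, the unit has only scalar endomorphisms, and nilpotent endomorphisms have trace zero. Then its quotient by negligible morphisms, its \emph{semisimplification}, is a semisimple symmetric tensor category. Every simple object of the quotient has nonzero dimension $\tr(1)$.
\item[(II)] (\cite[Theorem 1.5]{O}) A semisimple symmetric tensor category over $\overline{\mathbb{F}}_p$ with finitely many simple objects has a faithful symmetric tensor functor to the Verlinde category $\Ver_p$.
\end{itemize}
We recall the structure of $\Ver_p$ from \cite{O}. Its simple objects are $X_1,\ldots,X_{p-1}$. The object $X_a$ has dimension $a$ and Frobenius--Perron dimension $\sin(a\pi/p)/\sin(\pi/p)$. The objects $X_1$ and $X_{p-1}$ are invertible, and $X_{p-a}\cong X_{p-1}\otimes X_a$. For odd $p$ we have $X_2\otimes X_a\cong X_{a-1}\oplus X_{a+1}$, with $X_0=X_p=0$. Also $X_a=\mathrm{Sym}^{a-1}X_2$, so the self-duality of $X_a$, which is unique up to a scalar, is antisymmetric precisely when $a$ is even.

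\begin{proposition}\label{dichotomy}
The following hold:
\begin{itemize}
\item[(a)] if $\lambda_p(N_0)=1$, then $n$ is even;
\item[(b)] if $\cB$ or $\cC$ terminates, then either $\lambda_p(N_0)=0$, or else $\lambda_p(N_0)=1$ and $\chi(N)\equiv0$ or $3\bmod p$;
\item[(c)] $\cC$ terminates if and only if \eqref{catalan} fails.
\end{itemize}
\end{proposition}

\begin{proof}
Extend scalars to $\overline{\mathbb{F}}_p$, complete under idempotents, and let $\overline{\cD}$ be the semisimplification. Result (I) applies because traces are those of linear maps. The endomorphism algebra of $V$ in $\overline{\cD}$ has dimension $\lambda_p(N_0)$, and that of $V^{\otimes p}$ in $\overline{\cC}$ has dimension $\lambda_p(N_0^{\wedge p})$. We have $\tr(1_V)=1-\chi(N_0)$, which is $0$ if $n$ is odd and $2-\chi(N)$ if $n$ is even. If $\lambda_p(N_0)=1$ then $V$ is simple in $\overline{\cD}$, so $\tr(1_V)\neq0$. This proves (a).

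By a \emph{walk} we mean a walk on the non-negative integers that starts at $0$ and has steps $\pm1$. Let $w_j$ be the number of walks of length $p$ ending at $j$. Then $\sum_jw_j^2$ counts the closed walks of length $2p$, so it is the right side of \eqref{catalan}.

Suppose that $\cC$ does not terminate. Iterating \eqref{cheb} gives
\[
V^{\otimes p}\cong\bigoplus_j\big(L^{\otimes(p-j)/2}\otimes Q_j\big)^{\oplus w_j}.
\]
No $Q_j$ vanishes in $\overline{\cC}$. So the endomorphism algebra of $V^{\otimes p}$ there has dimension at least $\sum_jw_j^2$, and \eqref{catalan} holds.

Now suppose that $\cD$ terminates at $\ell$. In $\overline{\cD}$ we have $Q_\ell=0$. By \eqref{cheb}, $V^{\otimes k}$ is a sum of objects $L^{\otimes b}\otimes Q_j$ with $j<\ell$, one for each walk of length $k$ that stays below $\ell$. The path with $\ell$ vertices has spectral radius $2\cos(\pi/(\ell+1))<2$, so $V^{\otimes k}$ has length $o(2^k)$. A tensor product of simple objects has nonzero dimension, and hence is nonzero. Therefore $V$ has length at most one. If $V=0$ in $\overline{\cD}$, then $\lambda_p(N_0)=0$, so $V=0$ in $\overline{\cC}$ and \eqref{catalan} fails.

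It remains to consider the case when $V$ is simple, so that $\lambda_p(N_0)=1$ and $n$ is even. As $L$ has even degree we may identify it with the unit. That is, take as morphisms $V^{\otimes k}\to V^{\otimes k'}$ the morphisms $V^{\otimes k}\to L^{\otimes(k-k')/2}\otimes V^{\otimes k'}$ of $\cD$, and only zero if $k-k'$ is odd. This does not change the endomorphisms of $V^{\otimes k}$ or the isomorphisms \eqref{cheb}. The semisimplification now has finitely many simple objects, namely the summands of $Q_0,\ldots,Q_{\ell-1}$.

Let $\Phi$ be the functor to $\Ver_p$ given by (II). Then $\Phi(V)^{\otimes k}$ also has length $o(2^k)$. So $\Phi(V)$ is a simple object $X_a$ of Frobenius--Perron dimension less than $2$, which forces $a\in\{1,2,p-2,p-1\}$. If $p$ is odd, the antisymmetry of $\omega$ forces $a$ to be even. Hence for every $p$ we have $a=2$ or $a=p-1$. Since $2-\chi(N)\equiv a\bmod p$, this proves (b).

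If $a=p-1$, the endomorphism algebra of $\Phi(V)^{\otimes p}$ has dimension $1$. If $a=2$, its dimension is the number of closed walks of length $2p$ that stay below $p-1$. Both numbers are less than $\sum_jw_j^2$. Taking $\cD=\cC$ and using the faithfulness of $\Phi$, we see that \eqref{catalan} fails. This completes the proof of (c).
\end{proof}

\section{A decomposition of the suspended loop space}\label{sec:top}

The splittings of Section~\ref{sec:alg} are induced by stable maps. To obtain inertness they must be realized after a single suspension. Say that a morphism $\rho\colon V^{\otimes k}\to L\otimes V^{\otimes(k-2)}$ \emph{desuspends} if there is a map of spaces
\[
\Sigma Z^{\wedge k}\longrightarrow\Sigma S^{n-2}\wedge Z^{\wedge(k-2)}
\]
whose effect in homology restricts to $\rho$ on $V^{\otimes k}$. The position of the factor $L$ is immaterial. Morphisms that desuspend are closed under linear combinations.

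\begin{lemma}\label{desusp}
Every morphism $V^{\otimes k}\to L\otimes V^{\otimes(k-2)}$ of $\cB$ desuspends. If $n\leq3m-1$, so does every such morphism of $\cC$.
\end{lemma}

\begin{proof}
As $A$ is a retract of $\Sigma^\infty Z$, a stable map between smash powers of $A$ extends to the corresponding smash powers of $Z$. By the Freudenthal theorem, a stable map to a $(b-1)$-connected space from a complex of dimension at most $2b-1$ is represented by a map of spaces.

Since $Z$ is connected and $\dim Z\leq n-3$, every cap is represented by a map $Z\wedge Z\to S^{n-2}$. After smashing with one copy of $S^{n-2}$, every strand and every cup is also represented, by a map
\[
S^{n-2}\wedge Z\to S^{n-2}\wedge Z\qquad\text{or}\qquad S^{n-2}\wedge S^{n-2}\to S^{n-2}\wedge Z\wedge Z .
\]
A spanning morphism $V^{\otimes k}\to L\otimes V^{\otimes(k-2)}$ of $\cB$ has $c$ caps and $c-1$ cups for some $c\geq1$. Apply the caps first. They produce $c$ smash factors $S^{n-2}$, and only $c-1$ of these are inputs to the cups. Using the remaining factor, apply the strands and cups one at a time. Permutations of smash factors are maps of spaces, so the first assertion follows.

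For the second, $\Sigma S^{n-2}\wedge Z^{\wedge(k-2)}$ is $(b-1)$-connected with $b=n-1+(k-2)(m-1)$. As $n-m-1\leq2(m-1)$, we have
\[
\dim\Sigma Z^{\wedge k}\leq1+2(n-m-1)+2(k-2)(m-1)\leq2b-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{telescope}
Work integrally, or localize spaces and integral homology at $p$. Suppose that $(\Sigma\Omega h)_*$ is surjective with kernel $K$. Suppose also that there is a self-map $\varepsilon$ of $\Sigma\Omega N_0$ such that $\varepsilon_*$ has image in $K$ and restricts to an automorphism of $K$. Then $\Omega h$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
The map from $\Sigma\Omega N_0$ to the telescope of $\varepsilon$ sends $K$ isomorphically onto the reduced homology of the telescope. Adding it to $\Sigma\Omega h$ gives a homology isomorphism of simply-connected spaces
\[
\Sigma\Omega N_0\longrightarrow\Sigma\Omega N\vee\operatorname{Tel}(\varepsilon).
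\]
This is a homotopy equivalence, so $\Sigma\Omega h$ has a right homotopy inverse $\sigma$. The composite of $\sigma$ with the evaluation map $\Sigma\Omega N_0\to N_0$ lifts the evaluation map $\Sigma\Omega N\to N$ through $h$. Its adjoint is a right homotopy inverse for $\Omega h$.
\end{proof}

Given maps $Y_a\to\Omega X$ for $1\leq a\leq k$, define their \emph{product} to be the composite
\[
\Sigma Y_1\wedge\cdots\wedge Y_k\longrightarrow\Sigma(Y_1\times\cdots\times Y_k)\longrightarrow\Sigma\Omega X
\]
of the standard section and the suspended loop multiplication. Stably, this is the product in $R_X$ of the maps $\Sigma^\infty Y_a\to I_X$. Such products give the James equivalence $\bigvee_{k\geq1}\Sigma Z^{\wedge k}\simeq\Sigma\Omega\Sigma Z$, which in homology is the decomposition of $T(\widetilde H_*(Z))$ by word length. Let
\[
u\colon\Sigma\Omega N_0\xrightarrow{\ \Sigma\Omega s\ }\Sigma\Omega\Sigma Z\simeq\bigvee_{k\geq1}\Sigma Z^{\wedge k}.
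\]
Since $s$ has a left homotopy inverse, $u$ has a left homotopy inverse $u'$.

\begin{proposition}\label{sufficient}
If $\cC$ does not terminate, then $N$ is stably inert at $p$. If in addition $n\leq3m-1$, or if $\cB$ does not terminate, then $N$ is inert at $p$.
\end{proposition}

\begin{proof}
Consider the second assertion first. By Lemma~\ref{step} every $\theta_k$ is injective, so Lemma~\ref{onerel} applies. By Lemma~\ref{desusp} the morphisms $\rho_{k,j}$ in \eqref{ek} desuspend. For $k\geq2$, let $\varepsilon_k$ be the sum over $j$ of the composites
\[
\Sigma Z^{\wedge k}\longrightarrow\Sigma Z^{\wedge j}\wedge S^{n-2}\wedge Z^{\wedge(k-2-j)}\longrightarrow\Sigma\Omega N_0 .
\]
Here the first map realizes $\rho_{k,j}$, and the second is the product of $\tilde\imath$ and $k-2$ copies of $g$. Let $\varepsilon_1$ be trivial. Define $\varepsilon$ to be $u$ followed by the wedge sum of the maps $\varepsilon_k$. As $\Omega h\circ\tilde\imath$ is null homotopic, $\Sigma\Omega h\circ\varepsilon$ is stably null homotopic.

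We compute $\varepsilon_*$ on $T(V)$. Its image lies in $(r)$, and the image of $(\varepsilon_k)_*$ lies in the $k$-th power of the augmentation ideal. By naturality of the homology suspension, the algebra map $(\Omega s)_*$ sends $v\in V$ to $v$ plus decomposables. So for $x\in V^{\otimes k}$ we have
\[
\varepsilon_*(x)=(1-e_k)(x)+\text{terms of length greater than }k .
\]
Thus $\varepsilon_*$ preserves the filtration and induces the identity on $J$, which is the associated graded of $(r)$. The filtration is finite in each degree, so $\varepsilon_*$ restricts to an automorphism of $(r)$.

Let $\kappa\colon F\to\Sigma^\infty\Sigma\Omega N_0$ be the fibre of $\Sigma^\infty\Sigma\Omega h$. Stably, $\varepsilon\simeq\kappa\circ\varepsilon'$ for some $\varepsilon'$. By Lemma~\ref{onerel}, $\kappa_*$ is injective with image the suspension of $(r)$. Hence $\varepsilon'\circ\kappa$ is an isomorphism in mod-$p$ homology. As $F$ is bounded below and of finite type, $\varepsilon'\circ\kappa$ is a $p$-local equivalence. So $\kappa$ has a $p$-local left inverse, and $N$ is stably inert at $p$. It also follows that the hypotheses of Lemma~\ref{telescope} hold with $K=H_*(F;\mathbb{Z}_{(p)})$, so $N$ is inert at $p$.

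For the first assertion, realize the morphisms $\rho_{k,j}$ by stable maps. The same argument then applies, apart from its last sentence.
\end{proof}

Next we pass from the primes to the integers. Some care is needed because $\Omega N$ is infinite dimensional.

\begin{proposition}\label{global}
If $N$ is inert at every prime, then $N$ is inert.
\end{proposition}

\begin{proof}
Use reduced integral homology. The map $(\Sigma\Omega h)_*$ is surjective, since it is so at each prime. Let $K$ be its kernel. For a degree $d$, let $W_d$ be the finite wedge of the spaces $\Sigma Z^{\wedge k}$ with $k+1\leq d\leq k(n-3)+1$. The maps $u$ and $u'$ induce maps
\[
\Sigma\Omega N_0\xrightarrow{\ u_d\ }W_d\xrightarrow{\ u'_d\ }\Sigma\Omega N_0
\]
whose composite is the identity on $H_d$.

Let $\sigma$ be a $p$-local right homotopy inverse for $\Sigma\Omega h$. As $W_d$ is a finite suspension, there is an integer $c$ prime to $p$ such that $c$ times the $p$-local map $(1-\sigma\circ\Sigma\Omega h)\circ u'_d$ is the localization of a map $f\colon W_d\to\Sigma\Omega N_0$. After multiplying by a further integer prime to $p$, we may assume that $f_*$ has image in $K$ and that $f\circ u_d$ acts on $K_d$ as multiplication by $c$. As $p$ varies, these integers generate the unit ideal. So an integer combination of the maps $f$, composed with $u_d$, gives a self-map $\alpha_d$ of $\Sigma\Omega N_0$ which factors through $W_d$, has homology image in $K$, and is the identity on $K_d$.

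Define $\varepsilon^{(1)}=0$ and $\varepsilon^{(d)}=\varepsilon^{(d-1)}+\alpha_d\circ(1-\varepsilon^{(d-1)})$. By induction, $\varepsilon^{(d)}_*$ has image in $K$ and is the identity on $K$ through degree $d$. The connectivity of $W_d$ tends to infinity with $d$, so on each skeleton the homotopy class of $\varepsilon^{(d)}$ is eventually constant. Choose a map $\varepsilon$ having these restrictions to the skeleta. Then $\varepsilon_*$ is a projection onto $K$, and Lemma~\ref{telescope} applies.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{coH}}\label{sec:proof}

It remains to show that termination obstructs inertness.

\begin{proposition}\label{necessary}
If $\cC$ terminates, then $N$ is not stably inert at $p$.
\end{proposition}

\begin{proof}
Localize at $p$. Consider a linear map $f\colon H_*(X)\to H_*(Y)$ induced by a stable map, where $X$ is finite and $Y$ is arbitrary. Call $f$ negligible if $\tr(\psi_*f)=0$ for every stable map $\psi\colon Y\to X$. Negligible maps are closed under sums and under composition on either side with induced maps, provided the source remains finite. They are also closed under tensoring with the identity of the homology of a finite spectrum, as one sees by taking the partial trace of $\psi$ over that spectrum.

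Suppose that $\cC$ terminates at $\ell$, so that $e_\ell$ is negligible. For $k\geq0$, let $\mu_k\colon V^{\otimes k}\to H_*(\Omega N)$ be induced by the multiplication $A^{\wedge k}\to R$.

We claim that $\mu_k$ is negligible for $k\geq\ell$. Since $(\Omega h)_*(r)=0$, for $a+b=k-2$ we have
\[
\mu_k\circ(1^{\otimes a}\otimes\omega\otimes1^{\otimes b})=-\sum_{j\geq3}\mu_{k+j-2}\circ(1^{\otimes a}\otimes r_j\otimes1^{\otimes b}).
\]
Together with \eqref{ek}, this expresses $\mu_k$ as the sum of the negligible map $\mu_k\circ(e_\ell\otimes1)$ and finitely many maps $\mu_{k'}\circ\gamma$, where $k'>k$ and $\gamma\colon V^{\otimes k}\to V^{\otimes k'}$ lies in $\cC$. Repeat the substitution for each $\mu_{k'}$. The process ends, because a degree preserving map $V^{\otimes k}\to V^{\otimes k'}$ is zero for $k'>k(n-3)$. This proves the claim.

Assume that $N$ is stably inert at $p$. Then the cofibration in Lemma~\ref{cofib} splits, so $\theta$ has a left homotopy inverse $\rho$. The formula for $\theta_*$ gives
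\[
1_L\otimes\mu_k=\rho_*\circ\theta_*\circ(1_L\otimes\mu_k)=\sum_{j\geq2}\rho_*\circ(1_V\otimes\mu_{k+j-1})\circ(r_j\otimes1^{\otimes k}).
\]
Hence $\mu_k$ is negligible whenever $\mu_{k'}$ is negligible for all $k'>k$. By descending induction $\mu_0$ is negligible. But $\mu_0$ is induced by the unit $\mathbb{S}\to R$, and its composite with the augmentation has trace one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coH}]
By Propositions~\ref{sufficient} and~\ref{necessary}, $N$ is stably inert at $p$ if and only if $\cC$ does not terminate. By Proposition~\ref{dichotomy}(c) this is equivalent to \eqref{catalan}. If $\lambda_p(N_0)=0$ then $Q_1=V$ is negligible, so $\cC$ terminates, giving (a). The parity statement in (c) is Proposition~\ref{dichotomy}(a). Under the hypotheses of (b) or (c), Proposition~\ref{dichotomy}(b) shows that $\cB$ does not terminate, so $N$ is inert at $p$ by Proposition~\ref{sufficient}. The last assertion is Proposition~\ref{global}.
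\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $N_0$ is $(m-1)$-connected of dimension at most $n-m\leq2m-1$. So its diagonal compresses into $N_0\vee N_0$, and it is a co-$H$-space. By Theorem~\ref{coH}, condition \eqref{catalan} is necessary. By Propositions~\ref{dichotomy}(c) and~\ref{sufficient} it is sufficient. The integral statement follows from Proposition~\ref{global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{degone}]
The restriction $M_0\to N_0$ induces a map $f\colon V_M\to V_N$. By the description of $\omega$ in the proof of Lemma~\ref{omega}, the degree one hypothesis gives $(f\otimes f)\circ\omega_M=\omega_N$. So the adjoint $f^\dagger\colon V_N\to V_M$ with respect to the two dualities satisfies $ff^\dagger=1$, and it is induced by a stable map. The assignment $\varphi\mapsto(f^\dagger)^{\otimes p}\varphi f^{\otimes p}$ preserves the Lefschetz form. Hence $\lambda_p(M_0^{\wedge p})\geq\lambda_p(N_0^{\wedge p})$, and Theorem~\ref{main} applies.
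\end{proof}

\section{Stabilization by projective spaces and examples}\label{sec:ex}

The Lefschetz number of a stable self-map of a wedge is the sum of those of its diagonal entries. So $\lambda_p(X\vee Y)=0$ if and only if $\lambda_p(X)=\lambda_p(Y)=0$. Considering diagonal self-maps also shows that $\lambda_p(X\vee Y)\geq\lambda_p(X)+\lambda_p(Y)$.

\begin{proof}[Proof of Theorem~\ref{stab}]
Let $X=N\#T$, and let $k=2$ or $4$ according as $T$ is complex or quaternionic. Pull back the Hopf bundle over $T$ to a bundle $S^{k-1}\to E\to X$. By \cite[Lemma 3.1 and Corollary 3.3]{HT}, the fibre bounds an embedded disc in $E$, and $E$ is diffeomorphic to a gyration
\[
\Gtau(N)=(N_0\times S^{k-1})\cup(S^{n-1}\times D^k),
\]
where the gluing is twisted by some $\tau\colon S^{k-1}\to O(n)$.

First, $X$ is inert at $p$ if and only if $E$ is. This is a case of \cite[Theorem 1.5]{H}, and we include the short argument. Let $E'\subset E$ be the preimage of $X_0$. It is the complement of an unknotted $(k-1)$-sphere, so $E'\simeq E_0\vee S^{n-1}$, with $S^{n-1}$ null homotopic in $E$. Thus $E$ is inert if and only if $\Omega E'\to\Omega E$ has a right homotopy inverse. This holds if $X$ is inert, since $E'$ is the homotopy pullback of $X_0\to X\leftarrow E$. Conversely, loop multiplication gives $\Omega X\simeq S^{k-1}\times\Omega E$, and the factor $S^{k-1}$ lifts to $\Omega X_0$ because $k<n$. So if $\Omega E$ lifts to $\Omega E'$, then $X$ is inert. The argument is unchanged by localization.

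Next, $\Gtau(N)$ is obtained from $N_0\times S^{k-1}$ by attaching a $k$-cell and a top cell. As $\pi_{k-1}(S^{n-1})=0$, the $k$-cell is attached by a map homotopic to the inclusion of $S^{k-1}$. Since $N_0$ is a co-$H$-space, we obtain
\[
E_0\simeq(N_0\times S^{k-1})/S^{k-1}\simeq N_0\vee\Sigma^{k-1}N_0 .
\]
This is a simply-connected co-$H$-space, and $E$ has odd dimension $n+k-1$. By Theorem~\ref{coH}, $E$ is inert at $p$ if and only if $\lambda_p(E_0)\neq0$, which is equivalent to $\lambda_p(N_0)\neq0$.
\end{proof}

\begin{proposition}\label{twocell}
Let $N$ be a Poincar\'e Duality complex such that $N_0=S^q\cup_\alpha e^{q'}$ is a co-$H$-space, where $3\leq q<q'$ are odd. Then $N$ is inert at $p$ if and only if $\alpha$ is stably trivial at $p$.
\end{proposition}

\begin{proof}
If $\alpha$ is stably trivial at $p$, then $\lambda_p(N_0)=2$ and Theorem~\ref{coH}(b) applies.

Suppose that it is not. Let $x,y$ be a basis of $V$ in the even degrees $q-1$ and $q'-1$. Then $\omega$ is a unit multiple of $xy-yx$, so $Q=\Fp[x,y]$. Let $D$ be the derivation with $Dy=x$ and $Dx=0$. In the skeletal filtration of $A^{\wedge k}$, the attaching map between consecutive nontrivial layers is $\alpha$ times the matrix of $D$. A cellular self-map commutes with these attaching maps. As $p$ divides the stable order of $\alpha$, every endomorphism of $V^{\otimes k}$ in $\cC$ commutes with $D$.

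The space $Q_{p-1}$ has the basis $x^{p-1-j}y^j$, $0\leq j\leq p-1$. These elements lie in distinct degrees, and for $j\geq1$ the operator $D$ sends each to a nonzero multiple of the previous one. So if $Q_{p-1}$ is split, its endomorphisms in $\cC$ are scalars. They have trace zero, since $Q_{p-1}$ has dimension $p$. Therefore $\cC$ terminates, and Proposition~\ref{necessary} applies.
\end{proof}

\begin{proof}[Proof of the statements in Example~\ref{ex}]
For $k\geq3$ the manifolds $SU(k)/SU(k-2)$ and $Sp(k)/Sp(k-2)$ lie in the range of Theorem~\ref{main}. Their punctured complexes are $S^{2k-3}\cup_{k\eta}e^{2k-1}$ and $S^{4k-5}\cup_{k\nu}e^{4k-1}$, where $\eta$ and $\nu$ generate the stable stems $\mathbb{Z}/2$ and $\mathbb{Z}/24$; see \cite{J}. So the first statement follows from Propositions~\ref{twocell} and~\ref{global}.

The manifold $SU(3)$ is a sphere bundle over a sphere that is not inert at $2$. For an odd prime $p$, take an odd $q\geq2p-1$ and pull back the unit tangent bundle of $S^{q+1}$ along the class $\alpha_1\colon S^{q+2p-2}\to S^{q+1}$ of order $p$. The total space has punctured complex $S^q\cup_{2\alpha_1}e^{q+2p-2}$, so it is not inert at $p$ by Proposition~\ref{twocell}.

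A stable self-map of $SU(3)_0=\Sigma\mathbb{C}P^2$ commutes with $Sq^2$, so it has even reduced Lefschetz number. Thus $\lambda_2$ vanishes on any wedge of copies of $\Sigma\mathbb{C}P^2$, and Theorems~\ref{coH}(a) and~\ref{stab} give the statement on connected sums of copies of $SU(3)$.

Finally, let $N=Sp(8)/Sp(6)$. It is not inert at $3$, since $8\nu$ has order $3$. At $2$ the complex $N_0$ splits stably, and at odd primes its identity map has $\Lambda=-2\neq0$. So $\lambda_p(N_0\vee N_0)\geq2$ for every $p$, and $N\#N$ is inert by Theorem~\ref{coH}.
\end{proof}

\end{document}
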